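# Heralded noiseless amplification of photons at the quantum limit with one ancilla photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heralded amplifiers compensate for channel loss in tasks such as device-independent quantum key distribution (DI-QKD). The standard quantum-scissors amplifier wastes part of the signal, and the known linear-optical route to the quantum limit on the success probability needs entangled ancillas of growing size. We show that feed-forward can replace this entanglement. For one ancilla photon and $M$ rounds of photon counting, we determine the exact optimal success probability. It tends to the quantum limit at every gain. For polarisation qubits and two single-photon ancillas, we raise the success probability of vacuum-free heralding from $1/4$ towards $1/2$, and prove that $1/2$ cannot be exceeded. For signals of up to $n$ photons and a Fock-state ancilla, we obtain an advantage exponential in $n$ over every static circuit at intensity gains of at least 4. All results are analytical.

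## 1. Introduction

A lost photon cannot be restored deterministically, but its arrival can be announced by a probabilistic amplifier. This is one route to Bell tests and DI-QKD over long fibres [1]. Bruno, Pini, Martin and Thew [2] characterised the quantum-scissors amplifier [3,4] at telecom wavelength. They reported a gain above 100, and a heralding probability above 83% for the loss of 20 km of fibre. Later work extended this to time-bin qubits [5]. Once the gain and heralding probability are fixed, what remains to be improved is how often the amplifier succeeds.

Quantum mechanics bounds this success probability [6,7], and the scissors fall short of the bound. Guanzon *et al.* [8] approached it with a modified Knill–Laflamme–Milburn (KLM) teleporter [9], using an entangled ancilla of $N\to\infty$ photons. For qubits, Pitkanen *et al.* [10] removed the vacuum component with two single photons and success probability $1/4$. Higher values have relied on entangled ancillas, such as a Bell pair for $1/2$ [11] or KLM states [10]. For signals of up to $n$ photons there are generalised scissors [12,13], demonstrated for $n=2$ [14]. Whether a multiphoton amplifier can be both exact and maximally efficient was left open in [8].

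Our amplifiers tap the light weakly and repeatedly, and stop when a detector clicks. This technique is known as adaptive absorption [15,16], or as bleeding in entanglement generation [17]. What is new here, to our knowledge, is the choice of taps that makes every click an exact amplification, together with the upper bounds.

We first describe the principle. We then treat the photon amplifier, the qubit amplifier, imperfect components and multiphoton signals, and close with the limitations.

## 2. Principle of the adaptive photon amplifier

### 2.1 Figures of merit

For $g>1$, noiseless amplification of states with at most $n$ photons is described by
$$K_n=\sum_{k=0}^n g^{k-n}|k\rangle\langle k| .$$
A circuit *implements* $K_n$ if every accepted detection record acts as $\rho\mapsto\pi K_n\rho K_n^\dagger$, for some weight $\pi\ge0$ depending on the record. The *success factor* $P=\sum\pi$ is the probability of accepting $|n\rangle$. The quantum limit is $P=1$.

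For the lossy input $p|0\rangle\langle0|+(1-p)|1\rangle\langle1|$ and $n=1$, the gain and heralding probability of [2] are
$$G=\frac{g^2}{p+g^2(1-p)},\qquad H=(1-p)G .$$
Heralds occur with probability $P(1-p+p/g^2)$. At fixed $G$ and $H$, the rate is therefore proportional to $P$. The scissors have $P=g^2/(g^2+1)$.

### 2.2 Circuits with feed-forward

A circuit acts on the signal, the ancilla and finitely many vacuum modes. Each *round* consists of a passive interferometer, chosen according to earlier results, followed by photon counting on some modes. After the last round, a further record-dependent interferometer is allowed, and all modes other than the output are discarded.

We write the initial state as a polynomial $F$ in the creation operators of the signal and ancilla modes, omitting daggers. Along a fixed record, a linear combination $v$ of these operators is mapped to
$$v\mapsto Tv+\sum_d w_d(v)\,d .$$
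Here $d$ runs over the detectors, $w_d$ is a linear form, and $Tv$ lies in the undetected modes. Unitarity gives the *survival form*
$$S(v):=\|Tv\|^2=\|v\|^2-\sum_d|w_d(v)|^2 . \tag{1}$$

Let $\partial_w$ be the derivative with $\partial_wv=w(v)$. By Taylor expansion, one count at each of the detectors $w_1,\dots,w_k$, and none elsewhere, leaves the unnormalised state
$$T(\partial_{w_1}\cdots\partial_{w_k}F). \tag{2}$$
If a detector counts $m$ photons, its derivative is repeated and a factor $1/\sqrt{m!}$ appears.

A further detector $w$ can be realised whenever $|w(v)|^2\le S(v)$ for all $v$. Indeed, $w$ then factors through $T$ with norm at most one, so a beam splitter on a suitable mode taps it off.

### 2.3 The tap cascade

Let $a$ be the signal mode and $c$ the ancilla mode. Choose decreasing sequences $x_j,y_j\ge 0$ with $x_0=y_0=1$ and $x_M=0$. Write $\Delta x_j=x_{j-1}-x_j$, and similarly for other sequences.

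In round $j$, beam splitters of reflectivity $\Delta x_j/x_{j-1}$ and $\Delta y_j/y_{j-1}$ tap $a$ and $c$. The tapped beams meet on a balanced beam splitter followed by two detectors:
$$w_\pm(a)=\pm\sqrt{\Delta x_j/2},\qquad w_\pm(c)=\sqrt{\Delta y_j/2}. \tag{3}$$
After this round, $S=\mathrm{diag}(x_j,y_j)$. The cascade stops at the first round with a count.

For $M=1$ this is the scissors, which fail when both photons reach the detectors. Stopping at the first count makes that event rare.

## 3. Characterisation

### 3.1 The photon amplifier

**Result 1.** *Among all $M$-round circuits that implement $K_1$ with one ancilla photon, the largest success factor is*
$$P_M=g^2\left[1-\left(2-(1-g^{-2})^{1/M}\right)^{-M}\right]\ \ge\ 1-\frac{1}{M(g^2-1)} . \tag{4}$$

The scissors are thus optimal for $M=1$, and $P_M\to1$ at every gain. The ancilla photon cannot be omitted. Without it, the vacuum gives a single record and is accepted with probability 0 or 1, which cannot equal $P/g^2$ for $P>0$.

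**Construction.** Put $\gamma=1-g^{-2}$, $q=\gamma^{1/M}$ and $h=1-q$. Use the cascade with
$$x_j=g^2(1-q^{M-j}),\qquad y_j=(1+h)^{-j}.$$
Then $\Delta x_j=h(g^2-x_j)$ and $\Delta y_j=hy_j$, so
$$y_j\Delta x_j+x_j\Delta y_j=g^2\Delta y_j . \tag{5}$$

Accept a single count in any round $j$. By (2), a vacuum signal ($F=c$) leaves the vacuum with amplitude $\sqrt{\Delta y_j/2}$. A photon ($F=ac$) leaves
$$\pm\sqrt{\Delta x_j/2}\;Tc+\sqrt{\Delta y_j/2}\;Ta .$$
This is one photon in a known mode, which the last interferometer sends to the output. By (5), its squared norm is $g^2\Delta y_j/2$. The record therefore implements $K_1$ with this weight. Summing over records gives $P=g^2(1-y_M)=P_M$.

For the inequality in (4), note that $y_M\le(1+Mh)^{-1}$ and $g^{-2}=1-(1-h)^M\ge Mh/(1+Mh)$. Hence
$$1-P_M=g^2y_M\left[1-(1-h^2)^M\right]\le g^2y_MMh^2\le h\le\frac{-\ln\gamma}{M}\le\frac1{M(g^2-1)} .$$

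**Optimality.** Consider an accepted record with $\pi>0$. It has at most one count, since it must occur for the vacuum signal.

Suppose it had no count. Then $Tc\neq0$ must be orthogonal to the output mode. The state $Ta\,Tc$ must have exactly one output photon, so $Ta$ lies in the output mode. The photon would be accepted with probability $S(a)S(c)$ and the vacuum with probability $S(c)$, contradicting $g>1$.

Each accepted record thus has exactly one count, at a detector $w$ of the circuit followed when nothing has yet been counted. Let $S_j$ be the survival form of that circuit after round $j$. Later rounds only reduce $S$, so an accepted detector in round $j$ satisfies
$$\pi=g^2|w(c)|^2\le S_j\big(w(c)a+w(a)c\big). \tag{6}$$

Define $\hat S_j\ge S_j$ by subtracting only the accepted detectors in (1), and write
$$\hat S_j(\alpha a+\beta c)=x_j|\alpha|^2+y_j|\beta|^2+2\,\mathrm{Re}(z_j\bar\alpha\beta).$$
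Then $x_0=y_0=1$, $z_0=0$, $x_j,y_j\in[0,1]$ and $P=g^2(1-y_M)$. Summing (6) over the accepted detectors of round $j$ gives
$$g^2\Delta y_j\le x_j\Delta y_j+y_j\Delta x_j+2\,\mathrm{Re}(z_j\overline{\Delta z_j}). \tag{7}$$

Set $u_j=g^2-x_j>0$ and
$$X_j=\begin{pmatrix}u_j&z_j\\ \bar z_j&y_j\end{pmatrix},\qquad N_j=\det X_j,\qquad B_j=u_{j-1}y_j+u_jy_{j-1}-2\,\mathrm{Re}(z_j\bar z_{j-1}).$$
Inequality (7) says that $B_j\le2N_j$. We also have
$$N_j+N_{j-1}-B_j=\det(X_j-X_{j-1})=-\Delta x_j\Delta y_j-|\Delta z_j|^2\le0 .$$
Together these give $N_j\ge N_{j-1}$. Since $N_0=g^2-1>0$, every $X_j$ is positive definite.

Let $0<q_j\le q_j'$ be the eigenvalues of $X_j^{-1}X_{j-1}$. Their sum is $B_j/N_j\le2$ and their product is $N_{j-1}/N_j$. Moreover $X_{j-1}\le q_j'X_j$, so $y_{j-1}\le q_j'y_j$. The geometric mean $b$ of the $q_j'$ therefore satisfies $b\ge b_0:=y_M^{-1/M}\ge1$.

We now use $N_M\le g^2y_M$, the inequality of arithmetic and geometric means, and the fact that $b(2-b)$ decreases for $b\ge1$:
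$$\gamma\,b_0^M\le\frac{N_0}{N_M}\le\prod_jq_j'(2-q_j')\le[b(2-b)]^M\le[b_0(2-b_0)]^M .$$
Hence $b_0\le2-\gamma^{1/M}$, which is $P\le P_M$. ∎

For comparison, the $N$-photon entangled ancilla of [8] gives $P=1-(g^2-1)/(g^{2N+2}-1)$. At $g^2=2$ this is $0.667$, $0.857$ and $0.933$ for $N=1,2,3$. A single photon gives $P_4=0.892$ and $P_{10}=0.954$.

At 20 km and 0.24 dB/km, as in [2], an ideal device reaches $H=83\%$ with $g^2\approx10$. There, four rounds raise $P$ from $0.909$ to $0.976$.

### 3.2 The qubit amplifier

The signal is now either the vacuum or a photon $\xi=\xi_1a_1+\xi_2a_2$. We call a circuit *vacuum-free* if each accepted record never occurs for the vacuum, and returns every $\xi$ unchanged in two output modes with a weight $\pi$ independent of $\xi$. Such a circuit has $H=1$ at any loss. Again $P=\sum\pi$.

**Result 2.** *With two single-photon ancillas, a vacuum-free circuit with $M$ rounds achieves*
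$$P=\frac{M}{2(M+1)} .$$
*No vacuum-free circuit with this ancilla exceeds $P=1/2$, whatever its number of rounds.*

**Construction.** As in [10], Hong–Ou–Mandel interference turns the two photons into $A=(c_1^2+c_2^2)/2$. Run one cascade on $(a_1,c_1)$ and another on $(a_2,c_2)$, in parallel. Each stops at its own first count. For $0<\lambda<1$, both use
$$y_j=1-\frac{j\lambda}{M},\qquad \Delta x_j=\frac{y_j\Delta y_j}{P_\lambda},\qquad P_\lambda=\sum_{j=1}^My_j\Delta y_j=\lambda-\frac{M+1}{2M}\lambda^2 . \tag{8}$$

Accept if each cascade counts exactly one photon. The vacuum is never accepted, because both ancilla photons enter the same cascade. For counts in rounds $j$ and $l$, equation (2) gives the output
$$\tfrac12\sqrt{\lambda/M}\left(\pm\sqrt{y_l\Delta x_j}\;\xi_1c_2\pm\sqrt{y_j\Delta x_l}\;\xi_2c_1\right).$$
By (8), $y_l\Delta x_j=y_j\Delta x_l$. The qubit is therefore recovered by exchanging the modes and correcting the signs. Summing the weights over $j$, $l$ and the four sign patterns gives $P=P_\lambda$. The choice $\lambda=M/(M+1)$ gives the stated value. The case $M=1$ is the circuit of [10].

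**Optimality.** We may count all discarded modes as well, since each refinement of an accepted record is still proportional to the same operation. We may also read the detectors one at a time. An accepted record with $\pi>0$ then has exactly two counts, at detectors $w$ and $w'$ in that order.

Write $w=(r,s)$ and $w'=(r',s')$ for their restrictions to the signal and ancilla modes. Identify $s$ with the vector $\partial_wA=s_1c_1+s_2c_2$. Put $s\cdot s'=s_1s_1'+s_2s_2'$ and $s^\perp=-s_2c_1+s_1c_2$.

The vacuum amplitude is proportional to $s\cdot s'$, so this must vanish. The photon $\xi$ then leaves the state
$$T\big(r(\xi)s'+r'(\xi)s\big). \tag{9}$$
This map has rank two. Hence $r,r'$ are linearly independent, as are $s,s'$, and the two detectors are distinct. It follows that $s'=\mu s^\perp$ for some $\mu$, and that $\kappa:=s\cdot s\ne0$.

Fix a first detector $w$ that occurs in an accepted record, and let $S$ be the survival form just after it. The possible second detectors lie on a single path, namely the one with no further count. Label the accepted ones in order as $w_l=(r_l,\mu_ls^\perp)$. Let $\pi_l$ be their weights and $\Pi=\sum_l\pi_l$. We bound $\Pi$ in two ways.

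First, choose orthonormal signal states $e_0,e_1$ with $r(e_0)=0$, so that $|r(e_1)|=\|r\|$. Taking $\xi=e_0$ in (9) gives $\pi_l\le|r_l(e_0)|^2S(s)$. By (1), $\sum_l|r_l(e_0)|^2\le S(e_0)$. Therefore
$$\Pi\le S(e_0)\,S(s). \tag{10}$$

Second, let $v=s^\perp+\nu s$ minimise $S(v)$ over $\nu\in\mathbb C$, and put $D=S(v)$. Since $r_l(e_0)\ne0$, we can choose $\xi=e_1+te_0$ so that (9) equals $r(e_1)\mu_lTv$. This $\xi$ has norm at least one.

We have $w_m(v)=\mu_m\kappa$. After detector $l$, the survival of $v$ is thus at most $D-U_l$, where $U_l=|\kappa|^2\sum_{m\le l}|\mu_m|^2\le D$. Hence $\pi_l\le\|r\|^2|\mu_l|^2(D-U_l)$, and
$$\Pi\le\frac{\|r\|^2}{|\kappa|^2}\sum_l(U_l-U_{l-1})(D-U_l)\le\frac{\|r\|^2D^2}{2|\kappa|^2}. \tag{11}$$

Let $\alpha$ and $\beta$ be the determinants of $S$ restricted to the signal and ancilla modes. The Gram determinant of $s,s^\perp$ with respect to $S$ gives $S(s)D=|\kappa|^2\beta$. Also $D\le S(s^\perp)$. Multiplying (10) by (11), we obtain
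$$\Pi^2\le\tfrac12\|r\|^2S(e_0)\,\beta\,S(s^\perp). \tag{12}$$

Just before $w$, the survival form was $S+|w|^2$. Its two determinants were $\alpha+\|r\|^2S(e_0)$ and $\beta+S(s^\perp)$. Across $w$, the quantity $\Phi=(\alpha+\beta^2)/4$ therefore drops by at least
$$\tfrac14\left[\|r\|^2S(e_0)+2\beta S(s^\perp)\right]\ge\sqrt{\tfrac12\|r\|^2S(e_0)\,\beta\,S(s^\perp)}\ge\Pi .$$
All possible first detectors lie on the path with no counts. Along it, $\Phi$ starts at $1/2$, never increases and remains non-negative. Summing over the first detectors gives $P\le1/2$. ∎

### 3.3 Imperfect ancillas and detectors

Let each ancilla photon be present independently with probability $\eta_a$. Let the detectors have efficiency $\eta$, no number resolution and no dark counts. The cascades are taken to be lossless, and each stops at its first click.

Put $\lambda=1-y_M$. A cascade clicks with the same probability as it would if it were never stopped. Its no-click operator is therefore
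$$(1-\eta)^{\hat n_a}(1-\eta\lambda)^{\hat n_c}. \tag{13}$$
A herald comes with an output photon only if all photons were present and an ideal accepted record was registered.

For the photon amplifier, that event has probability $(1-p)\eta_a\eta P_M$. Dividing by the click probability from (13) gives
$$H=\frac{(1-p)\,\eta_aP_M}{1-p+\eta_a\lambda\,[1-(1-p)\eta]},\qquad \lambda=P_M/g^2 .$$
For $M=1$ this agrees with the formula in [5].

For the qubit amplifier, the corresponding event has probability $(1-p)\eta_a^2\eta^2P_\lambda$, and the qubit is then reproduced exactly. A herald requires the signal photon in one cascade and ancilla light in the other. By (13), the cases of two ancilla photons and of one contribute
$$(1-p)\,\eta\left[\tfrac12\eta_a^2\big(1-(1-\eta\lambda)^2\big)+\eta_a(1-\eta_a)\eta\lambda\right].$$
The ratio is
$$H=\eta_a\,\frac{2-\lambda(M+1)/M}{2-\eta_a\eta\lambda}. \tag{14}$$
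As in [10], this is independent of the distance.

Take $\eta_a=\eta=0.9$ and require $H\ge83\%$. Equations (8) and (14) give the following largest values.

| Rounds | $\lambda$ | $P_\lambda$ | Relative rate of delivered qubits |
|---|---|---|---|
| 1 (circuit of [10]) | 0.124 | 0.109 | 1 |
| 4 | 0.309 | 0.249 | 2.3 |
| $\to\infty$ | 0.615 | 0.426 | 3.9 |

If the one-round circuit is given number-resolving detectors, the same counting yields $H=\eta_a(1-\lambda)/(1-\eta_a\eta\lambda)$ and $P_\lambda\le0.213$. Four rounds exceed this without number resolution.

### 3.4 Multiphoton signals

With the ancilla $|n\rangle$, the generalised scissors of [12] have
$$P=C_n\left(\frac{g^2}{g^2+1}\right)^n,\qquad C_n=\frac{(n+1)!}{(n+1)^n}.$$
The factor $C_n$ decays as $e^{-n}$, up to a power of $n$. We call a circuit *static* if it has one fixed interferometer, one fixed output mode, counters on all other modes, and at most a record-dependent phase correction.

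**Result 3.** *Let the ancilla be $|n\rangle$.*

*(a) For $M\ge n$, a circuit with $M+1$ rounds implements $K_n$ with*
$$P=\left(\frac{g^2}{g^2+4}\right)^n\,\prod_{i=0}^{n-1}\left(1-\frac iM\right).$$

*(b) Every static circuit implementing $K_n$ has $P\le C_n\,[g^2/(g^2-1)]^n$.*

Both parts use the following identity, in which $E_l$ is the $l$th elementary symmetric polynomial of $\zeta_1,\dots,\zeta_n$ and $k\le n$:
$$\prod_{j=1}^n(\zeta_j\partial_a+\partial_c)\,a^kc^n=n!\sum_{l=0}^k\binom kl E_l\,a^{k-l}c^l . \tag{15}$$
Let $\omega=e^{2\pi i/(n+1)}$. Since $\prod_{j=1}^n(1-\sigma\omega^jt)=\sum_{l=0}^n(\sigma t)^l$, we have $E_l=\sigma^l$ for all $l\le n$ exactly when the $\zeta_j$ are $-\sigma\omega,\dots,-\sigma\omega^n$ in some order. In that case (15) equals $n!\,(a+\sigma c)^k$. This root-of-unity pattern is the one behind [12]. Feed-forward lets us request its counts one after another.

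**Proof of (a).** Put $R=g^2+4$, $\sigma=\sqrt{R-1}$ and $h=1/(MR)$. When $j-1$ photons have been counted, the next round uses one detector with
$$w(a)=-\sqrt h\,\sigma\omega^j,\qquad w(c)=\sqrt h .$$
Each such form satisfies $|w(v)|^2\le\|v\|^2/M$, so any $M$ of them can be realised.

Stop at the $n$th count. Reject if a round has several counts, or if $M$ rounds give fewer than $n$. On each of the $\binom Mn$ remaining records, (2) and (15) give
$$|k\rangle\mapsto\sqrt{n!\,h^n}\;S(\ell)^{k/2}\,|k\rangle$$
in the mode defined by $T\ell$, where $\ell=a+\sigma c$.

Each round lowers $S(\ell)$ by $h\sigma^2|1-\omega^j|^2<4/M$. Hence $S(\ell)>R-4=g^2$. One more tap on the output mode, conditioned on no count, lowers $S(\ell)$ to exactly $g^2$. Each record then has weight $n!\,h^ng^{2n}$, and summing gives (a). ∎

**Proof of (b).** An accepted record with $\pi>0$ has $n$ counts. Its detectors $w_j$ satisfy $w_j(c)\ne0$, because the vacuum amplitude is non-zero. Put $\zeta_j=w_j(a)/w_j(c)$. Let $t_a,t_c$ be the amplitudes from $a,c$ to the output, so that $|t_a|^2+|t_c|^2\le1$.

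By (15), exact amplification requires
$$\sum_l\binom klE_l\,t_a^{k-l}t_c^l=\Gamma^k,\qquad k=0,\dots,n,$$
for some $\Gamma$ with $|\Gamma|=g$. Induction on $k$ gives $E_lt_c^l=(\Gamma-t_a)^l$. As $g>1$, we have $t_c\ne0$. Thus $E_l=\sigma^l$ with $\Gamma=t_a+\sigma t_c$, which forces $|\sigma|^2\ge g^2-1$. The $\zeta_j$ are therefore distinct, have a common $(n+1)$th power, and satisfy $|\zeta_j|^2\ge g^2-1$.

Group the detectors with $|\zeta|^2\ge g^2-1$ by the value of $\zeta^{n+1}$. In one group, let $m_0,\dots,m_n$ be the sums of $|w(c)|^2$ at its $n+1$ possible values of $\zeta$, and let $m=\sum_im_i$. By Maclaurin's inequality, this group accepts the vacuum with probability at most
$$n!\sum_i\prod_{l\ne i}m_l\le C_nm^n .$$
Since $\sum_w|w(a)|^2\le1$, the values of $m$ over all groups sum to at most $1/(g^2-1)$. The vacuum acceptance probability $P/g^{2n}$ is thus at most $C_n(g^2-1)^{-n}$. ∎

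For $g^2\ge4$ and $M\ge n^2$, the ratio of (a) to (b) grows exponentially with $n$. At $g^2=100$ and $M\to\infty$, part (a) gives $0.82$ for $n=5$ and $0.67$ for $n=10$. Static circuits stay below $0.098$ and $0.0018$, respectively. This comparison is at equal ancilla. Entangled resources stored in advance can also improve on the scissors [12], and (b) does not cover them.

Result 3 approaches the quantum limit only at high gain. If the ancilla cost is ignored, the existence question of [8] has a positive answer at every gain. It follows quite directly from KLM.

**Result 4.** *For all $n$, $g>1$ and $\varepsilon>0$, some circuit supplied with enough single photons implements $K_n$ with $P>1-\varepsilon$.*

**Proof.** KLM [9] provide exact heralded teleportation of a mode holding at most one photon, and an exact heralded controlled-sign gate between two such modes. Their success probabilities are independent of the input and can be made arbitrarily close to one.

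The teleporter can also reject larger inputs. When it counts $j$ photons, the output is mode $j$ of its output register. Mode $j-1$ is then occupied precisely when the input held two or more photons, so we count that mode too.

Split the signal evenly over $m\ge n$ modes and teleport each one. This maps $|k\rangle$ to $\sqrt{d_k}\,|W_k\rangle$. Here $|W_k\rangle$ is the uniform superposition of binary strings of weight $k$, and $d_k=\prod_{i<k}(1-i/m)$.

Next, rotate a dual-rail flag qubit by a string-dependent angle $\theta$, with $\cos\theta=g^{k-n}d_n/d_k\le1$ at weight $k\le n$. Accept only if the flag is found unchanged. Finitely many gates suffice: $\theta$ is a linear combination of $\pm1$-valued parities, and conjugating a flag rotation by controlled-sign gates multiplies its angle by such a parity.

Finally, undo the splitting and require vacuum in the other $m-1$ ports. This maps $|W_k\rangle$ to $\sqrt{d_k}\,|k\rangle$. Apart from the success amplitudes of the KLM operations, the net operator is $d_nK_n$. Choose $m$ with $d_n^2>1-\varepsilon/2$, and then make the total KLM failure probability smaller than $\varepsilon/2$. ∎

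## 4. Discussion and Conclusion

The ancilla used in [2], a single photon, is enough to approach the quantum limit of noiseless amplification, and equation (4) gives the exact cost of a finite number of rounds. For the photon amplifier, the improvement over the scissors approaches a factor $1+g^{-2}$, so it matters most at moderate gain. At high gain the larger benefits lie elsewhere. Two unentangled photons approach the qubit heralding rate of a Bell-pair relay, and multiphoton amplification avoids the exponential penalty $C_n$ of static circuits.

These are theoretical results, and several limits apply. The heralding probabilities in section 3.3 remain bounded by the ancilla efficiency, consistent with [18]. We have not included dark counts, photon distinguishability or signals above the stated cut-off, all of which a DI-QKD key rate would require. Each round also needs a delay and a switch, whose losses will set the useful number of rounds. A loop of the kind proposed for photon subtraction [16] could reuse the same taps and detectors. The smallest ancilla that reaches the quantum limit for $n\ge2$ at fixed gain remains unknown.
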